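# A short proof of the asymptotic properties of the recursive online estimator for time-varying ARCH parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the results of Dahlhaus and Subba Rao on the recursive estimation of time-varying ARCH parameters. It covers the exponential stability of the algorithm, the bound for the mean squared error, asymptotic normality and the bias expansion. One Lyapunov function gives stability, and two changes of variable replace the perturbation expansion. For the error bound and the central limit theorems, the moment condition on the innovations is lowered from order $8+$ to order $4+$. The formula for the limiting covariance and two remainder terms of the original paper need correction, as we show by an example.

## 1. Introduction

A time-varying ARCH (tvARCH) process of order $p\ge1$ is a triangular array with

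$$X_{t,N}=Z_t\sigma_{t,N},\qquad \sigma_{t,N}^2=a(t/N)^\top\mathcal X_{t-1,N},\qquad p<t\le N. \tag{1}$$

Here $\mathcal X_{t,N}=(1,X_{t,N}^2,\dots,X_{t-p+1,N}^2)^\top$, the curve $a=(a_0,\dots,a_p)^\top$ has non-negative components, and the $Z_t$ are i.i.d. with mean zero and variance one. To track $a$ online, Dahlhaus and Subba Rao [7], cited below as DS, introduced the ARCH normalized recursive estimation (ANRE) algorithm

$$\hat a_{t,N}=\hat a_{t-1,N}+\lambda\{X_{t,N}^2-\hat a_{t-1,N}^\top\mathcal X_{t-1,N}\}\frac{\mathcal X_{t-1,N}}{|\mathcal X_{t-1,N}|_1^2},\qquad \hat a_{p,N}=0, \tag{2}$$

where $|\cdot|_1$ is the $\ell^1$ norm. With $\phi(x)=xx^\top/|x|_1^2$ and $F_t=\phi(\mathcal X_{t,N})$, this reads

$$\hat a_{t,N}=(I-\lambda F_{t-1})\hat a_{t-1,N}+\lambda Z_t^2F_{t-1}a(t/N). \tag{3}$$

The proof in DS has three parts. Products of the matrices $I-\lambda F_t$ are shown to decay, using mixingale estimates, eigenvalue calculations and a stability theorem of Moulines *et al.* [16]. The error is then split into several recursions, each of which is expanded by the method of Aguech *et al.* [1]; this requires a moment inequality for double sums. Finally, the bias is found by differentiating the ARCH process with respect to rescaled time.

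We use none of these results. Our argument consists of three steps.

1. If $y_{t+1}=(I-\lambda F_t)y_t$, then $|y_t|^2(1+\gamma\lambda|\mathcal X_{t,N}|_1)$ contracts in mean over a fixed number of steps, for a suitable $\gamma>0$. This proves stability.
2. Subtracting an exponential average of the noise from the error leaves a recursion with small input. This proves the error bound.
3. Subtracting one Poisson-equation corrector from the error leaves a recursion with a constant matrix. The error bound controls its remainder, and all the limit results follow.

Each device has precedents. Stability for regressors satisfying a drift condition was studied by Priouret and Veretennikov [17] and in [16], and block inequalities like (20) below are classical for the least mean squares algorithm (cf. Guo [10]). Weighting a squared norm by a drift function appears in Borkar *et al.* [3] and Lauand and Meyn [15]. Giving the drift function a small weight is the idea of Hairer and Mattingly [11]. The averaged noise in step 2 is used by Bravo and Cominetti [4] and Chandak [5]. The corrector in step 3 is the method of Benveniste *et al.* [2]. Our contribution is to combine these so that the whole analysis of (2) becomes short.

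More recent general theorems do not directly cover (2). Durmus *et al.* [8] require a homogeneous Markov chain with a super-Lyapunov drift condition, and [3] concerns vanishing step sizes. Haque and Maguluri [13] project the iterates when the state space is unbounded. Li and Wu [18] treat stationary data by pathwise bounds. For related work on gradient methods with time-varying parameters, see Gorgi and Luati [9].

Section 2 states the results and Section 3 notes some consequences. The proofs are in Sections 4 and 5. The Appendix contains the example behind the corrections.

## 2. The ANRE algorithm

We write $|\cdot|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. Let $\{\mathcal F_t\}_{t\in\mathbb Z}$ be a filtration such that $Z_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$, and $\mathcal X_{p,N}$ is $\mathcal F_p$-measurable. Put $\mathbb E_t=\mathbb E(\cdot\,|\mathcal F_t)$.

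**Assumption 2.1.**

(i) *For some $r\ge1$ and $\kappa\in(0,1)$, we have $\|Z_0^2\|_r\sup_u\sum_{j=1}^pa_j(u)\le\kappa$ and $\sup_N\|\mathcal X_{p,N}\|_r<\infty$.*

(ii) *$0<\rho_1\le a_0(u)\le\rho_2<\infty$ for $u\in(0,1]$.*

(iii) *$a$ is Hölder continuous on $(0,1]$ with exponent $\beta\in(0,1]$.*

(iv) *$Z_0^2$ is not almost surely constant.*

**Remark 2.1.** Conditions (i)–(iii) are those of DS, with the initial condition made explicit. By (16) below, the bound on $\mathcal X_{p,N}$ holds whether the process is started from zero or from the infinite past. Condition (iv) of DS requires the second moment matrix of a certain $(p+1)$-vector, a function of the $Z_t^2$, to be uniformly positive definite. If $Z_0^2$ is constant, that matrix has rank one. Their condition therefore implies ours.

Let $\mathcal X_t(u)$ be the analogue of $\mathcal X_{t,N}$ for the stationary ARCH process with coefficients $a(u)$ and the same innovations. Put

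$$\mathcal M_t(u)=(Z_t^2-1)\phi(\mathcal X_{t-1}(u))\,a(u).$$

Throughout, $u_0\in(0,1]$ is fixed, $|t_0/N-u_0|<1/N$, and $\lambda\in(0,1]$. Limits are taken as $N\to\infty$ with $\lambda\to0$ and $N\lambda\to\infty$. The extra condition $N\lambda\gg(\log N)^{1+\varepsilon}$ of DS is not needed. Define

$$F=\mathbb E\phi(\mathcal X_0(u_0)),\qquad H=\mathbb E\{\mathcal M_1(u_0)\mathcal M_1(u_0)^\top\},\qquad Q=I-\lambda F. \tag{4}$$

Lemma 4.2 shows that $F$ is positive definite. For a sequence of vectors $x_t$, let

$$S(x_t)=\lambda\sum_{t=p+1}^{t_0}Q^{t_0-t}x_t. \tag{5}$$

With $d_t=a(t/N)-a(u_0)$, set

$$\mathcal L=S(\mathcal M_t(u_0)),\qquad b=S(Fd_t),\qquad \mathcal R=b+S(\mathcal M_t(t/N)-\mathcal M_t(u_0)). \tag{6}$$

Thus $\mathcal L$ and $\mathcal R$ are the stochastic term and the stochastic bias of DS, and $b$ is deterministic. Finally, let

$$\epsilon=\sqrt\lambda+(N\lambda)^{-\beta},\qquad \delta_N=\epsilon^2+N^{-\beta}. \tag{7}$$

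This $\delta_N$ has the same order as the one in DS. The limit theorems rest on the following representation.

**Proposition 2.1.** *Let $\ell\in\{1,2\}$ and let Assumption 2.1 hold with $r>2\ell$. Then*

$$\|\hat a_{t_0,N}-a(u_0)-\mathcal L-b\|_\ell=O(\delta_N),\qquad \|\mathcal R-b\|_2=O(\delta_N). \tag{8}$$

Our theorems carry the same numbers as their counterparts in DS, where Theorems 2.1–2.3 assume $r>4$.

**Theorem 2.1.** *If Assumption 2.1 holds with $r>2$, then*

$$\mathbb E|\hat a_{t_0,N}-a(u_0)|^2=O\{\lambda+(N\lambda)^{-2\beta}\}. \tag{9}$$

**Theorem 2.2.** *Let Assumption 2.1 hold with $r>2$, and let $\Sigma$ be the unique solution of*

$$F\Sigma+\Sigma F=H. \tag{10}$$

(i) *If $\lambda\gg N^{-4\beta/(4\beta+1)}$ and $\lambda\gg N^{-2\beta}$, then*

$$\lambda^{-1/2}\{\hat a_{t_0,N}-a(u_0)-\mathcal R\}\xrightarrow{\mathcal D}\mathcal N(0,\Sigma). \tag{11}$$

(ii) *If $\lambda\gg N^{-2\beta/(2\beta+1)}$, then*

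$$\lambda^{-1/2}\{\hat a_{t_0,N}-a(u_0)\}\xrightarrow{\mathcal D}\mathcal N(0,\Sigma). \tag{12}$$

For smoother curves the bias has an explicit leading term.

**Assumption 2.2.** *Assumption 2.1 holds, and $a$ has a derivative $\dot a$ that is Hölder continuous with exponent $\beta'\in(0,1]$.*

**Theorem 2.3.** *Let Assumption 2.2 hold with $r>2$, and put $B_N=-(N\lambda)^{-1}F^{-1}\dot a(u_0)$. Then*

$$\mathbb E\hat a_{t_0,N}-a(u_0)=B_N+O\{\lambda+(N\lambda)^{-1-\beta'}\}. \tag{13}$$

*If $\lambda^{-1/2}(N\lambda)^{-1-\beta'}\to0$, then*

$$\lambda^{-1/2}\{\hat a_{t_0,N}-a(u_0)-B_N\}\xrightarrow{\mathcal D}\mathcal N(0,\Sigma). \tag{14}$$

*If $r>4$, then*

$$\mathbb E|\hat a_{t_0,N}-a(u_0)|^2=\lambda\operatorname{tr}\Sigma+|B_N|^2+O\Big\{\frac1{(N\lambda)^{2+\beta'}}+\frac{\lambda^{1/2}}{(N\lambda)^{1+\beta'}}+\lambda^{3/2}\Big\}. \tag{15}$$

**Remark 2.2** (*Corrections*). Three formulas differ from those printed in DS. The Appendix shows that each printed version is false in general.

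(a) DS give the limiting covariance as $\frac12F^{-1}H$. This equals $\Sigma$ exactly when $F$ and $H$ commute. The two matrices always have the same trace.

(b) Their formula (14) for the bias omits the term $O(\lambda)$ in our (13). A bias of this order is familiar for algorithms with Markovian data (Huo *et al.* [14]).

(c) Their formula (15) has $(N\lambda)^{-2}$ where ours has $\lambda^{3/2}$. Our version implies theirs when $\lambda=O(N^{-4/7})$, which includes the optimal order $N^{-2/3}$. We do not claim their version for larger $\lambda$. For all $\lambda$, our remainder is of no larger order than the one actually reached at the end of their proof.

## 3. Practical implications

Confidence regions should be based on the solution of (10). In an orthonormal basis of eigenvectors of $F$, with eigenvalues $f_i$, it is $\Sigma_{ij}=H_{ij}/(f_i+f_j)$.

The weaker moment condition also enlarges the admissible parameter set. For Gaussian innovations, Assumption 2.1(i) holds with some $r>2$ when $\sup_u\sum_{j\ge1}a_j(u)<3^{-1/2}\approx0.577$. For $r>4$ the threshold is $105^{-1/4}\approx0.312$.

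The bias correction of [16] and DS is covered as well. Let Assumption 2.2 hold with $r>4$, fix $w\in(0,1)$, and run (2) with step sizes $\lambda$ and $w\lambda$. In the combination $\{\hat a_{t_0,N}(\lambda)-w\hat a_{t_0,N}(w\lambda)\}/(1-w)$ the terms $B_N$ cancel. By (27) and (28) below, its mean squared error is $O\{\lambda+(N\lambda)^{-2-2\beta'}\}$.

## 4. Proofs

The letters $C$ and $c$ denote positive constants, free of $N$, $\lambda$ and the time indices, that may change from line to line. We quote two results from Hall and Heyde [12].

* *Burkholder's inequality* (their Theorem 2.10, combined with Minkowski's inequality). Martingale differences $x_t$ in $\mathbb R^{p+1}$ satisfy $\|\sum x_t\|_r^2\le C\sum\|x_t\|_r^2$ for $r\ge2$.
* *The martingale central limit theorem* (their Corollary 3.1 and the remarks after it, with the Cramér–Wold device). Suppose that the conditional covariances of a martingale difference array $x_{t,N}$ have row sums converging in probability to a constant matrix $\Sigma$, and that $\sum_t\mathbb E|x_{t,N}|^r\to0$ for some $r>2$. Then $\sum_tx_{t,N}\xrightarrow{\mathcal D}\mathcal N(0,\Sigma)$.

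### 4.1. Some preliminary results

On $\mathcal D=\{1\}\times[0,\infty)^p$ the map $x\mapsto x/|x|_1$ is bounded and Lipschitz. Hence so is $\phi$, and $0\preceq\phi\preceq I$ in the positive semi-definite order.

Let $\mathcal A$ be the compact set of $\alpha\in[0,\infty)^{p+1}$ with $\alpha_0\le\rho_2$ and $\|Z_0^2\|_r\sum_{j\ge1}\alpha_j\le\kappa$. A *chain started at time $s$* is a sequence $\mathcal X_t=(1,x_t,\dots,x_{t-p+1})^\top\in\mathcal D$ such that $\mathcal X_s\in L^r$ is $\mathcal F_s$-measurable and

$$x_t=Z_t^2\alpha_t^\top\mathcal X_{t-1},\qquad t>s,$$

with deterministic coefficients $\alpha_t\in\mathcal A$. Put $\rho=\kappa^{1/p}$ and $\iota=(1,0,\dots,0)^\top$.

**Lemma 4.1.** *Any two chains started at time $s$ satisfy*

$$\|\mathcal X_t\|_r\le C\rho^{t-s}\|\mathcal X_s\|_r+C, \tag{16}$$

$$\|\mathcal X_t-\mathcal X_t'\|_r\le C\rho^{t-s}\|\mathcal X_s-\mathcal X'_s\|_r+C\sum_{k=s+1}^t\rho^{t-k}|\alpha_k-\alpha_k'|\,\|\mathcal X'_{k-1}\|_r. \tag{17}$$

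**Proof.** Let $D_t=\max_{0\le j<p}\rho^j\|x_{t-j}-x'_{t-j}\|_r$, which is comparable to $\|\mathcal X_t-\mathcal X'_t\|_r$. We have

$$x_t-x_t'=Z_t^2\{\alpha_t^\top(\mathcal X_{t-1}-\mathcal X'_{t-1})+(\alpha_t-\alpha_t')^\top\mathcal X'_{t-1}\}.$$

By independence, the first term has $L^r$ norm at most $\rho^p\max_{1\le j\le p}\|x_{t-j}-x'_{t-j}\|_r\le\rho D_{t-1}$. Hence

$$D_t\le\rho D_{t-1}+C|\alpha_t-\alpha_t'|\,\|\mathcal X'_{t-1}\|_r,$$

and iteration gives (17). Taking $\alpha_t'=0$ and $\mathcal X'_t=\iota$ gives (16). □

We record three consequences. First, the chains with constant coefficients $a(u)$, started from $\iota$ at time $s$, form a Cauchy sequence in $L^r$ as $s\to-\infty$. Their limit is the stationary process $\mathcal X_t(u)$ (cf. [6]). Both $\|\mathcal X_t(u)\|_r$ and $\|\mathcal X_{t,N}\|_r$ are uniformly bounded.

Second, applying (16) to deterministic starting values gives

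$$\mathbb E_s|\mathcal X_{s+m}|_1\le C\rho^m|\mathcal X_s|_1+C. \tag{18}$$

Third, for a bounded Lipschitz function $g$ on $\mathcal D$, $k\ge0$ and $1\le q<\infty$,

$$\|\mathbb E_tg(\mathcal X_{t+k}(u))-\mathbb Eg(\mathcal X_0(u))\|_q\le C\rho^{k/q}. \tag{19}$$

To see this, restart the chain from $\iota$ at time $t$, obtaining $\mathcal X'$. Then $g(\mathcal X'_{t+k})$ is independent of $\mathcal F_t$. By (17) it lies within $C\rho^k$ of $g(\mathcal X_{t+k}(u))$ in $L^1$. This proves (19) for $q=1$, and the other cases follow because $g$ is bounded.

### 4.2. Persistence of excitation

**Lemma 4.2.** *Let $Z_0^2$ be non-constant, $m\ge p$ and $R\ge1$. There is $c>0$ such that every chain with $\alpha_{t,0}\ge\rho_1$ for all $t$ satisfies*

$$\mathbb E_s\phi(\mathcal X_{s+m})\succeq cI\qquad\text{on }\{|\mathcal X_s|_1\le R\}.$$

*In particular, $F$ is positive definite.*

**Proof.** We may take $\mathcal X_s=x$ deterministic. For a unit vector $v=(v_0,\dots,v_p)^\top$, consider

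$$v^\top\mathbb E\phi(\mathcal X_{s+m})v=\mathbb E\frac{(v^\top\mathcal X_{s+m})^2}{|\mathcal X_{s+m}|_1^2}.$$

By bounded convergence this is a continuous function of $(v,x,\alpha_{s+1},\dots,\alpha_{s+m})$. The function does not depend on $s$, and its argument ranges over a compact set. So it suffices to show that $v^\top\mathcal X_{s+m}$ is not almost surely zero.

This is clear if $v_1=\dots=v_p=0$. Otherwise let $j\ge1$ be the least index with $v_j\ne0$, and put $t=s+m+1-j>s$. Then $v^\top\mathcal X_{s+m}=AZ_t^2+A'$, where $A$ and $A'$ are $\mathcal F_{t-1}$-measurable and $|A|\ge|v_j|\rho_1>0$. Since $Z_t^2$ is non-constant and independent of $(A,A')$, this cannot vanish almost surely.

For the last assertion, apply the bound to $\mathcal X_t(u_0)$ with $R$ large and take expectations. □

Let $\Phi_{t,s}=(I-\lambda F_{t-1})\cdots(I-\lambda F_s)$, with $\Phi_{s,s}=I$. The next theorem needs neither smoothness of $a$ nor large $N$. In DS it is proved for $r=4$.

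**Theorem 4.1.** *Let Assumption 2.1(i), (ii) and (iv) hold with $r=1$. For each $q\ge1$ there are $C,c>0$ such that*

$$\|\Phi_{t,s}\|_q\le Ce^{-c\lambda(t-s)}\qquad\text{for all }0<\lambda\le1,\ p\le s\le t\le N.$$

**Proof.** Write $W_t=|\mathcal X_{t,N}|_1\ge1$. By (18), choose $m>p$ and $R\ge1$ such that $\mathbb E_tW_{t+m}\le W_t/2+R$. By Lemma 4.2, choose $\gamma\in(0,1]$ such that $\mathbb E_tF_{t+m-1}\succeq m\gamma R\,I$ on $\{W_t\le4R\}$.

Fix a unit vector $v$, and put $y_t=\Phi_{t,s}v$ and $w_t=|F_t^{1/2}y_t|$. Since $0\preceq F_t\preceq I$ and $\lambda\le1$,

$$|y_{t+1}|^2\le|y_t|^2-\lambda w_t^2,\qquad |y_{t+1}-y_t|\le w_t.$$

The second inequality gives $|F_{t+m-1}^{1/2}y_t|\le w_t+\dots+w_{t+m-1}$. The first, with the Cauchy–Schwarz inequality, then gives

$$|y_{t+m}|^2\le|y_t|^2-\frac\lambda m\,y_t^\top F_{t+m-1}y_t. \tag{20}$$

Now let $V_t=|y_t|^2(1+\gamma\lambda W_t)$. We apply (20) to the first summand of $V_{t+m}$, and $|y_{t+m}|\le|y_t|$ to the second:

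$$\begin{aligned}
\mathbb E_tV_{t+m}&\le|y_t|^2\{1-\gamma\lambda R\,1_{\{W_t\le4R\}}+\gamma\lambda(W_t/2+R)\}\\
&\le|y_t|^2(1+\tfrac34\gamma\lambda W_t)\\
&\le(1-\gamma\lambda/8)V_t.
\end{aligned}$$

The last step uses $W_t\ge1$ and $\gamma\lambda\le1$. Since $\mathbb EV_s\le C$ and $|y_t|$ is non-increasing, we get $\mathbb E|y_t|^2\le Ce^{-c\lambda(t-s)}$. Summing over an orthonormal basis of vectors $v$ proves the theorem for $q\le2$. For $q>2$, note that $|\Phi_{t,s}|\le1$, so $|\Phi_{t,s}|^q\le|\Phi_{t,s}|^2$. □

### 4.3. Proof of Theorem 2.1

From now on $N$ is large, so that $N\lambda\ge1$ and $n:=t_0-p\ge Nu_0/2$. All errors will be measured against

$$h_t=\epsilon\{1+\lambda(t_0-t)\},\qquad p\le t\le t_0.$$

Then $h_{t_0}=\epsilon$, and

$$\sqrt\lambda\le h_t,\qquad |d_t|\le C\{(t_0-t+1)/N\}^\beta\le Ch_t,\qquad h_p\ge n/N\ge u_0/2. \tag{21}$$

For $s\le t$ and $\theta\in\{\lambda,1\}$ we have $h_s\le\{1+\theta(t-s)\}h_t$. Together with $1\le Ch_p$, this shows that for each $c>0$ and $j\in\{1,2\}$,

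$$e^{-c\theta(t-p)}+\theta\sum_{s=p}^te^{-c\theta(t-s)}h_s^j\le Ch_t^j. \tag{22}$$

Put $e_t=\hat a_{t,N}-a(u_0)$ and $M_t=(Z_t^2-1)F_{t-1}a(t/N)$. The $M_t$ are martingale differences, bounded in $L^r$, and (3) becomes

$$e_t=(I-\lambda F_{t-1})e_{t-1}+\lambda M_t+\lambda F_{t-1}d_t. \tag{23}$$

**Proposition 4.1.** *If Assumption 2.1 holds with $r>2$, and $1\le q<r$, then $\|e_t\|_q\le Ch_t$ for $p\le t\le t_0$.*

**Proof.** Define $U_p=0$ and $U_t=(1-\lambda)U_{t-1}+\lambda M_t$. Burkholder's inequality gives $\|U_t\|_r\le C\sqrt\lambda$. Subtracting from (23) removes the noise:

$$e_t-U_t=(I-\lambda F_{t-1})(e_{t-1}-U_{t-1})+\lambda\{(I-F_{t-1})U_{t-1}+F_{t-1}d_t\}.$$

By (21), the expression in braces has $L^r$ norm at most $Ch_t$. We iterate the recursion and apply Hölder's inequality, using Theorem 4.1 with exponent $qr/(r-q)$. With (22), this gives

$$\|e_t-U_t\|_q\le Ce^{-c\lambda(t-p)}+C\lambda\sum_{s=p+1}^te^{-c\lambda(t-s)}h_s\le Ch_t.\qquad\square$$

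Theorem 2.1 is the case $q=2$, $t=t_0$.

### 4.4. Proof of Proposition 2.1

Fix $q\in(2\ell,r)$, and write $\tilde F_t=\phi(\mathcal X_t(u_0))$ and $\tilde M_t=\mathcal M_t(u_0)$.

By (17) and (22) with $\theta=1$, we have $\|\mathcal X_{t,N}-\mathcal X_t(u_0)\|_r\le Ch_t$. Letting $s\to-\infty$ in (17) gives $\|\mathcal X_{t-1}(t/N)-\mathcal X_{t-1}(u_0)\|_r\le C|d_t|$. Since $\phi$ is Lipschitz, $Z_t$ is independent of $\mathcal F_{t-1}$, and $h_{t-1}\le2h_t$,

$$\|F_{t-1}-\tilde F_{t-1}\|_r+\|M_t-\tilde M_t\|_2+\|\mathcal M_t(t/N)-\tilde M_t\|_2\le Ch_t. \tag{24}$$

Lemma 4.2 gives $|Q^k|\le e^{-c\lambda k}$. Hence (22), with the triangle inequality or with orthogonality, yields two rules:

$$\begin{aligned}
&\|S(x_t)\|_\ell\le C\delta_N&&\text{if }\|x_t\|_\ell\le C(h_t^2+N^{-\beta}),\\
&\|S(x_t)\|_2\le C\sqrt\lambda\,\epsilon\le C\delta_N&&\text{if the }x_t\text{ are martingale differences and }\|x_t\|_2\le Ch_t.
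\end{aligned} \tag{25}$$

The second rule and (24) prove the bound for $\mathcal R-b$.

For the other bound, let $z_t=\hat a_{t,N}-a((t+1)/N)=e_t-d_{t+1}$, where $a(u)=a(1)$ for $u>1$. Proposition 4.1 gives $\|z_t\|_q\le Ch_t$. By (23),

$$z_t-z_{t-1}=\lambda(M_t-F_{t-1}z_{t-1})-(d_{t+1}-d_t).$$

Since $\lambda(1+h_t)\le2h_t^2$, it follows that $\|z_t-z_{t-1}\|_q\le C(h_t^2+N^{-\beta})$. We can also write (23) as

$$e_t=Qe_{t-1}+\lambda\{M_t+Fd_t-(F_{t-1}-F)z_{t-1}\}.$$

To remove the last term, define

$$G_t=\sum_{k\ge0}\mathbb E_t(\tilde F_{t+k}-F),\qquad\text{so that}\qquad \tilde F_{t-1}-F=G_{t-1}-\mathbb E_{t-1}G_t.$$

By (19), the series converges, and $G_t$ is bounded uniformly in $t$, in every $L^{q'}$ with $q'<\infty$. Substitution shows that the corrected error $\bar e_t=e_t-\lambda G_tz_t$ satisfies

$$\bar e_t=Q\bar e_{t-1}+\lambda(\tilde M_t+Fd_t+\zeta_t-\nu_t), \tag{26}$$

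where

$$\begin{aligned}
\zeta_t&=M_t-\tilde M_t-(G_t-\mathbb E_{t-1}G_t)z_{t-1},\\
\nu_t&=(F_{t-1}-\tilde F_{t-1})z_{t-1}+G_t(z_t-z_{t-1})+\lambda FG_{t-1}z_{t-1}.
\end{aligned}$$

The $\zeta_t$ are martingale differences. Hölder's inequality, (24) and the bounds on $z_t$ give

$$\|\zeta_t\|_2\le Ch_t,\qquad \|\nu_t\|_\ell\le C(h_t^2+N^{-\beta}).$$

Solving (26), we obtain

$$e_{t_0}-\mathcal L-b=S(\zeta_t)-S(\nu_t)+Q^n\bar e_p+\lambda G_{t_0}z_{t_0}.$$

The first two terms are $O(\delta_N)$ in $L^\ell$ by (25). The third is $O(e^{-c\lambda n})=O(\epsilon^2)$ by (22), and the fourth is $O(\lambda\epsilon)$. □

### 4.5. Proof of Theorem 2.2

**Proposition 4.2.** *If Assumption 2.1 holds with $r>2$, then $\lambda^{-1/2}\mathcal L\xrightarrow{\mathcal D}\mathcal N(0,\Sigma)$ and*

$$\lambda^{-1}\mathbb E(\mathcal L\mathcal L^\top)=\Sigma+O(\epsilon^2). \tag{27}$$

**Proof.** The vector $\lambda^{-1/2}\mathcal L$ is the sum of the martingale differences $\sqrt\lambda\,Q^k\tilde M_{t_0-k}$, $0\le k<n$. Its covariance matrix is therefore $\lambda\sum_{k<n}Q^kHQ^k$. In an orthonormal eigenbasis of $F$, with eigenvalues $f_i\in(0,1]$, this matrix has entries

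$$H_{ij}\frac{1-(1-\lambda f_i)^n(1-\lambda f_j)^n}{f_i+f_j-\lambda f_if_j}=\frac{H_{ij}}{f_i+f_j}+O(\lambda+e^{-c\lambda n}).$$

With (22), this proves (27).

The conditional covariances sum to $\lambda\sum_{k<n}Q^kH_{t_0-k}Q^k$, where

$$H_t=\operatorname{var}(Z_0^2)\,\tilde F_{t-1}a(u_0)a(u_0)^\top\tilde F_{t-1}.$$

The matrix $H_t$ has mean $H$ and is a bounded Lipschitz function of $\mathcal X_{t-1}(u_0)$. By (19), the covariances between entries of $H_t$ and $H_{t+k}$ are $O(\rho^k)$. Each entry of the sum therefore has variance $O(\lambda)$, so the sum tends to $\Sigma$ in probability. Finally,

$$\sum_{k<n}\mathbb E|\sqrt\lambda\,Q^k\tilde M_{t_0-k}|^r\le C\lambda^{r/2-1}\to0,$$

and the martingale central limit theorem applies. □

**Proof of Theorem 2.2.** The conditions in (i) say that $(N\lambda)^{-2\beta}$ and $N^{-\beta}$ are $o(\sqrt\lambda)$. Hence $\delta_N=o(\sqrt\lambda)$, and (11) follows from Proposition 2.1 with $\ell=1$ and Proposition 4.2.

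The condition in (ii) says that $(N\lambda)^{-\beta}=o(\sqrt\lambda)$. Then again $\delta_N=o(\sqrt\lambda)$, and also

$$|b|\le C\lambda\sum_{k\ge0}e^{-c\lambda k}\{(k+1)/N\}^\beta\le C(N\lambda)^{-\beta}=o(\sqrt\lambda).$$

The same two propositions give (12). □

## 5. The bias under additional regularity

Because $b$ is deterministic, only the curve $a$ has to be differentiated.

**Proof of Theorem 2.3.** The derivative $\dot a$ is bounded, so we may take $\beta=1$. Put $\delta'_N=\lambda+(N\lambda)^{-1-\beta'}$. Since $N^{-1}\le\lambda$, we have $\delta_N\le C\delta_N'$. Taylor's formula gives

$$d_{t_0-k}=-\frac kN\dot a(u_0)+O\{N^{-1}+(k/N)^{1+\beta'}\},\qquad 0\le k<n.$$

If we set $d_{t_0-k}=0$ for $k\ge n$, the formula remains true for these $k$, because $k/N\ge u_0/2$. Now

$$b=\lambda\sum_{k\ge0}Q^kFd_{t_0-k},\qquad \lambda\sum_{k\ge0}kQ^kF=\lambda^{-1}F^{-1}-I.$$

Hence $b=B_N+O(\delta_N')$. For $\ell\in\{1,2\}$ and $r>2\ell$, Proposition 2.1 becomes

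$$\|\hat a_{t_0,N}-a(u_0)-\mathcal L-B_N\|_\ell=O(\delta_N'). \tag{28}$$

With $\ell=1$, this gives (13), because $\mathbb E\mathcal L=0$. It also gives (14), by Proposition 4.2.

For (15), take $\ell=2$. Both $\|\mathcal L+B_N\|_2$ and $\delta_N'$ are $O(\epsilon)$, so (27) and (28) give

$$\mathbb E|\hat a_{t_0,N}-a(u_0)|^2=\lambda\operatorname{tr}\Sigma+|B_N|^2+O(\epsilon\delta_N').$$

Expanding $\epsilon\delta_N'$ and using $\lambda(N\lambda)^{-1}\le\lambda^{3/2}+\lambda^{1/2}(N\lambda)^{-2}$ yields (15). □

## Appendix: An example

This appendix justifies Remark 2.2. It is not used in the proofs above.

Let $p=1$ and $a(u)\equiv a=(1,0)^\top$. Let $Z_t^2$ take the values $0$ and $2$ with equal probability, and let $X_{t,N}=Z_t$. All the assumptions of DS hold, for every $r$. With $\xi_t=Z_t^2-1=\pm1$, we have $F_t=F(I+\xi_tT)$, where

$$F=\frac19\begin{pmatrix}5&1\\1&2\end{pmatrix},\qquad T=\begin{pmatrix}-1&0\\1&1\end{pmatrix},\qquad H=\frac1{81}\begin{pmatrix}41&1\\1&2\end{pmatrix}.$$

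*The covariance.* The matrix

$$\tfrac12F^{-1}H=\frac1{18}\begin{pmatrix}9&0\\-4&1\end{pmatrix}$$

is not symmetric, so it is not a covariance matrix.

*The bias.* Fix $\lambda$ and put $g_t=(I-\lambda F_t)e_t$, so that $e_{t+1}=g_t+\lambda\xi_{t+1}F_ta$. Independence gives $\mathbb E(e_t|\xi_t)=\mathbb Ee_t+\lambda\xi_tFa$. Hence $\mathbb Ee_{t+1}=Q\,\mathbb Ee_t-\lambda^2FTFa$, and as $t\to\infty$,

$$\mathbb Ee_t\to-\lambda TFa=\tfrac\lambda9(5,-6)^\top. \tag{29}$$

*The mean squared error.* By (29), $\mathbb E(e_t|\xi_t=1)\to\frac\lambda9(10,-5)^\top$ and $\mathbb E(e_t|\xi_t=-1)\to\frac\lambda9(0,-7)^\top$. Each limit lies in the kernel of the corresponding value of $F_t$, so the conditional means of $g_t$ have the same limits. Therefore

$$\mathbb E(\xi_{t+1}e_{t+1}^\top Te_{t+1})=\lambda\,\mathbb E\{g_t^\top(T+T^\top)F_ta\}\to-\tfrac{44}{81}\lambda^2.$$

Let $v_t=\mathbb E(e_t^\top F^{-1}e_t)$. Expanding $v_{t+1}$, dropping a non-negative term and using $\operatorname{tr}(F^{-1}H)=2\operatorname{tr}\Sigma$, we get

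$$v_{t+1}-v_t\ge2\lambda\{\lambda\operatorname{tr}\Sigma-\mathbb E|e_t|^2-\mathbb E(\xi_te_t^\top Te_t)\}.$$

It follows that

$$\limsup_{t\to\infty}\mathbb E|e_t|^2\ge\lambda\operatorname{tr}\Sigma+\tfrac{44}{81}\lambda^2, \tag{30}$$

since otherwise $v_t$ would tend to infinity while $\mathbb E|e_t|^2$ stayed bounded.

The law of $e_t$ does not depend on $N$. Take $u_0=1$ and $t_0=N$, and let $\lambda\ge1/\log N$ tend to zero sufficiently slowly along a suitable sequence of sample sizes. By (29) and (30), the bias has exact order $\lambda$, and the mean squared error exceeds $\lambda\operatorname{tr}\Sigma$ by at least $\lambda^2/2$. Since $\dot a=0$, formulas (14) and (15) of DS would make both the bias and this excess $o(1/N)$.
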